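\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Characterization of chaotic flows from unordered data using Persistent Homology:\\ an entropy bound for the noise score}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deciding whether a flow is periodic or chaotic is difficult when the only data are phase space points with no time order. Antosh, Das and Thyagu observed in three simulated systems that the number of short one-dimensional bars in the Vietoris--Rips barcode of such points rises at the onset of chaos. Their method needs a trained classifier and comes with no guarantee. In this paper, we prove a quantitative form of their observation for all Lipschitz flows in $\R^d$. If the invariant measure has entropy $h>0$ and the vector field has Lipschitz constant $\Lambda$, then for all large $n$, a sample of $n$ points produces at least $c_d\,n\,(h/\Lambda)/\log(2+\Lambda/h)$ short bars, except with exponentially small probability. The dependence on $h/\Lambda$ is optimal up to the logarithm. A periodic orbit produces at most one bar at the same scales, so no training is needed. For chaotic Sinai--Ruelle--Bowen measures, the number of bars per point is bounded below by a constant depending only on $d$, and in almost every planar projection it converges to $0.2787\ldots$. We apply these results, which are asymptotic in $n$, to the Duffing, Lorenz and Jerk systems.
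\end{abstract}

\maketitle

\section{Introduction:}

A change of parameters can take a dynamical system from periodic to chaotic motion, and locating this transition from data is a basic task. The usual indicator is the maximal Lyapunov exponent. Estimating it requires the governing equations or a well-ordered time series, and neither is available when an experiment returns only scattered points of the phase space.

Persistent Homology (PH) has been applied to this task in several ways. Mittal and Gupta \cite{mittal} use barcodes to follow bifurcations, and Myers et al.\ \cite{myers} compute them on networks built from a time series. Krishnamoorthy and Thompson \cite{kt} define an exponent from the zero-dimensional PH of two neighboring trajectories. They prove that it is stable, and that it is nonnegative when the Lyapunov exponent is positive. Antosh et al.\ \cite{antosh} treat unordered data. They draw 600 random landmarks from an attractor and train a classifier to split the one-dimensional bars into features and noise. In their simulations the noise count follows the transition to chaos. Their later study \cite{antosh2} treats incomplete time series and is also empirical.

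The closest rigorous results concern geometry. Schweinhart \cite{schw2} determines the growth of the summed powers of bar lengths for samples from Ahlfors regular measures of sufficiently large dimension. Arnal et al.\ \cite{arnal} control the \v{C}ech barcodes of samples from generic submanifolds. Entropy is related to dimension \cite{young}, and dimension can be estimated from unordered points \cite{cutler}. However, invariant measures need not be Ahlfors regular, and a dimension is an average over scales, whereas a bar count depends on the particular scales that $n$ points resolve. The barcode entropy of \c{C}ineli et al.\ \cite{cgg} does connect bars with entropy, but it uses Floer complexes and not samples. We know of no earlier bound on the bar count of a sample in terms of entropy.

Our main result, Theorem \ref{main}, is such a bound. It holds at every large sample size and assumes neither hyperbolicity, ergodicity nor regularity of the measure. We state it for a new summary, the local noise score, which needs no classifier. It implies corresponding bounds for both scores of Ref.~\cite{antosh}.

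\section{Background on Persistent Homology}

\subsection{Filtration process:}

Let $X\subset\R^d$ consist of $n$ points. The Vietoris--Rips complex $V_\epsilon$ consists of the subsets of $X$ of diameter at most $\epsilon$. We use coefficients in $\mathbb Z_2$. A \emph{bar} always means an interval of positive length in the barcode of $H_1(V_\epsilon)$, and $b(\epsilon)$ is the number of bars born at or before $\epsilon$. Open and closed balls are written $B$ and $\bar B$.

\subsection{Lunes and the birth of bars:}

The \emph{open lune} of an edge $uv$ is $B(u,|u-v|)\cap B(v,|u-v|)$, and the \emph{closed lune} is defined with closed balls. The edges whose open lune contains no point of $X$ form the relative neighborhood graph $G$ \cite{toussaint}. Let $G_\epsilon$ be the spanning subgraph of edges of length at most $\epsilon$.

We call $uv$ \emph{free} if its closed lune contains no point of $X$ other than $u$ and $v$. A free edge is \emph{certified} if its ends are also joined by a chain of points of $X$ with all steps shorter than $|u-v|$. It is certified \emph{within} a set if that set contains the closed lune and such a chain. The role of lunes in PH is known \cite{koyama}. We include a proof of the form that we need.

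\begin{lemma}\label{lune}
(i) $b(\epsilon)$ is at most the cycle rank of $G_\epsilon$.
(ii) $b(\epsilon)$ is at least the number of certified edges of length at most $\epsilon$, and $b(\epsilon)+n-1$ is at least the number of free edges of length at most $\epsilon$.
(iii) If all distances are distinct, then $b(\infty)+n-1$ is the number of edges of $G$.
\end{lemma}

\begin{proof}
Let $V^-$ consist of the simplices of diameter less than $\epsilon$. By the exact sequence of the pair,
\[
\dim H_1(V_\epsilon,V^-)=\#\{\text{bars born at }\epsilon\}+\beta_0(V^-)-\beta_0(V_\epsilon).
\]
The relative group is spanned by the edges of length $\epsilon$, and an edge with a point in its open lune is a relative boundary. Summing over scales shows that $G_\epsilon$ has at least $b(\epsilon)+n-\beta_0(V_\epsilon)$ edges. It also has at least $\beta_0(V_\epsilon)$ components, which gives (i).

A free edge of length $\epsilon$ lies in no triangle of $V_\epsilon$, so its coefficient vanishes on all boundaries and all chains of $V^-$. Hence these edges are independent in the relative group. For the same reason, the cycles closed by the certified ones are independent modulo the image of $H_1(V^-)$. This gives (ii). When distances are distinct, the free edges are exactly the edges of $G$, and (iii) follows.
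\end{proof}

\section{Sampling model:}

\subsection{Generation of the input data:}

Let $\phi_t$ be the flow of $\dot x=f(x)$ in $\R^d$, $d\ge2$. Let $\mu$ be an invariant probability measure with compact support $K$ that gives no mass to the equilibria. Such a measure has no atoms. We write $h$ for the Kolmogorov--Sinai entropy of $\phi_1$, and we assume that $f$ has Lipschitz constant $\Lambda$ on $K$. By Kirszbraun's theorem we may redefine $f$ outside $K$ so that it is $\Lambda$-Lipschitz everywhere. Then $\phi_t$ is $e^{\Lambda|t|}$-Lipschitz.

The landmarks are $n$ independent points with law $\mu$. For ergodic $\mu$, this is the limit of drawing $n$ points at random from a very long typical trajectory, the procedure of Ref.~\cite{antosh}. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $d$.

\subsection{Resolution of the landmarks:}

The spacing of the landmarks near $x\in\R^d$ is measured by
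\[
r(x)=\min\{\rho\ge0:\ \mu(\bar B(x,\rho))\ge 1/n\},
\]
a function used by Chazal et al.\ \cite{ccm}. We suppress its dependence on $n$.

\begin{lemma}\label{res}
(a) The function $r$ is $1$-Lipschitz, $\inf r>0$, and $\max_K r\to0$ as $n\to\infty$.

(b) $e^{-\Lambda|t|}r(x)\le r(\phi_tx)\le e^{\Lambda|t|}r(x)$.

(c) For $y\in\R^d$, $\rho>0$ and $R\ge1$,
\[
\mu\{x\in \bar B(y,R\rho): r(x)\ge\rho\}\le\frac{CR^d}{n},\qquad
\int_{\{|x-y|\le Rr(x),\ r(x)\ge\rho\}}\frac{d\mu(x)}{r(x)}\le\frac{CR^d}{n\rho}.
\]

(d) Fix $v_0,R>0$. Let $x\in K$, $|f(x)|\ge v_0$, $|y-x|\le Rr(x)$ and $|tf(x)|\le Rr(x)$. Then, uniformly as $n\to\infty$, we have $t\to0$ and $\phi_ty=y+tf(x)+o(|t|)$.
\end{lemma}

\begin{proof}
Part (a) follows from the triangle inequality, the absence of atoms and the compactness of the support. Part (b) follows from invariance and the Lipschitz bound on $\phi_t$. For (c), cover the ball by $CR^d$ sets of diameter less than $\rho$. Each one that meets $\{r\ge\rho\}$ has mass below $1/n$. The integral bound follows by summing over the sets $\{2^j\rho\le r<2^{j+1}\rho\}$, $j\ge0$. For (d), the velocity along the orbit segment is $f(x)+o(1)$ by (a).
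\end{proof}

Next we show that few points lie close to a region that is resolved much more finely than they are.

\begin{lemma}\label{heavy}
Fix $v_0>0$ and $R,M\ge1$. For large $n$, the points $x$ with $|f(x)|\ge v_0$ and $\inf_{B(x,Rr(x))}r<r(x)/M$ have total mass at most $CR^d/M$.
\end{lemma}

\begin{proof}
Take such an $x\in K$, and $z\in B(x,Rr(x))$ with $r(z)<r(x)/M$. While $\bar B(z,r(z))$ contains a point where $r<r(z)/2$, move $z$ to that point. This stops after a total displacement of at most $2r(x)$. With $\rho=r(z)$, the ball $U=\bar B(z,\rho)$ then has mass at least $1/n$, and $\rho/2\le r\le2\rho$ on it.

Flow $U$ for the times $5j\rho/|f(x)|$, where $j$ is an integer in $[0,r(x)/\rho]$. By Lemma \ref{res}(b,d), the images are disjoint, lie within $(R+9)r(x)$ of $x$, and satisfy $\rho/4\le r\le4\rho$. Each has mass at least $1/n$, so
\[
\frac14\le n\int_{\{y:\ |x-y|\le(R+9)r(x),\ r(x)\ge Mr(y)/4\}}\frac{r(y)}{r(x)}\,d\mu(y).
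\]
Integrate over $x$, exchange the integrals and apply Lemma \ref{res}(c).
\end{proof}

\section{Topological summaries:}

Let $T_n=b(\infty)$ be the total number of bars. The classifier of Ref.~\cite{antosh} supplies a lifetime threshold $\ell>0$. The $F_n$ bars longer than $\ell$ are features, and the noise score and persistence score are
\begin{equation}
NS_n=T_n-F_n,\qquad PS_n=NS_n/(F_n+1).
\end{equation}
For fixed $\ell$ and $K$, the number $F_n$ is bounded independently of the sample. Indeed, the landmarks have an $\ell/8$-dense subset of bounded size. The two barcodes are at bottleneck distance at most $\ell/4$ \cite{cdo}, so every feature is matched with a bar of the subset.

We fix a sequence with $\epsilon_n\to0$ and $n\epsilon_n^d\to\infty$, such as $\epsilon_n=n^{-1/(2d)}$, and define the \emph{local noise score}
\begin{equation}
L_n=b(\epsilon_n).
\end{equation}
This score uses no labels or training. Since $NS_n\ge L_n-F_n$, a linear lower bound on $L_n$ gives linear lower bounds on $NS_n$ and $PS_n$, whatever threshold the classifier returns.

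\section{Results:}

We first state the three theorems. We then prove them and apply them to the three systems of Ref.~\cite{antosh}.

\begin{theorem}[Periodic regime]\label{per}
(a) For every periodic orbit there is $\epsilon_0>0$ such that every finite subset of the orbit has $b(\epsilon_0)\le1$. In particular, $L_n\le1$ for large $n$.

(b) Let $\zeta:\R/\mathbb Z\to\R^d$ be a $C^2$ curve with $\zeta'\ne0$, possibly self-crossing, sampled at independent uniform times. Suppose that all critical points of $Q(s,t)=|\zeta(s)-\zeta(t)|^2$ with $s\ne t$ are nondegenerate. Then $\sup_n\E T_n<\infty$.
\end{theorem}

\begin{theorem}[Chaotic regime]\label{main}
There is $c_d>0$, depending only on $d$, with the following property. If $h>0$, then for some $\kappa>0$ and all large $n$,
\begin{equation}\label{ineq}
L_n\ \ge\ c_d\,\frac{h/\Lambda}{\log(2+\Lambda/h)}\;n
\end{equation}
with probability at least $1-e^{-\kappa n}$.
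\end{theorem}

We call $\mu$ \emph{sheeted} if it is a mixture of measures, each absolutely continuous with respect to length on a compact $C^1$ arc in $K$ whose tangent is everywhere linearly independent of $f$. The main example is an ergodic Sinai--Ruelle--Bowen (SRB) measure of a smooth flow with a positive Lyapunov exponent. Its conditional measures on strong unstable manifolds have positive densities \cite{ly}. These manifolds are almost everywhere not tangent to $f$, and Fubini's theorem slices them into arcs.

\begin{theorem}[Size of the jump]\label{srb}
(a) If $\mu$ is sheeted, then almost surely $\liminf L_n/n\ge c_d'$, where $c_d'>0$ depends only on $d$.

(b) Project the landmarks by a linear map $P:\R^d\to\R^2$. For almost every $P$, the following holds almost surely for the projected points. If $\mu$ is carried by a periodic orbit, then $L_n/n\to0$. If $\mu$ is sheeted, then $L_n/n$ and $NS_n/n$ converge to
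\[
\nu=\frac{3\sqrt3-\pi}{4\pi-3\sqrt3}=0.2787\ldots
\]
\end{theorem}

\subsection{Periodic orbits:}

\begin{proof}[Proof of Theorem \ref{per}]
On a short arc of a regular $C^1$ curve, any two tangent vectors have positive inner product. The distance from either end therefore increases strictly along the arc, and the interior of the arc lies in the open lune of its ends. On a periodic orbit, every sufficiently short chord spans such an arc. Thus $G_{\epsilon_0}$ joins only cyclically consecutive points, and Lemma \ref{lune}(i) gives (a).

In (b), constants may depend on $\zeta$. By the same argument there is $\eta>0$ such that $T_n-1$ is at most the number of edges of $G$ whose times are at least $\eta$ apart. Suppose that $\partial_sQ(s,t)>0$ and $0<w<c\,\partial_sQ$. Taylor's formula gives $Q(s-w,t)<Q(s,t)$. Since $|\partial_sQ|\le2\|\zeta'\|_\infty Q^{1/2}$, we also have $|\zeta(s-w)-\zeta(s)|<Q(s,t)^{1/2}$. Hence $\zeta(s-w)$ is in the open lune. The other sign and the other variable are treated alike, so the lune has mass at least $c|\nabla Q|$. Therefore
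\[
\E T_n\le1+n^2\iint_{\dist(s,t)\ge\eta}e^{-c(n-2)|\nabla Q|}\,ds\,dt .
\]
The region contains finitely many critical points, and $|\nabla Q|$ grows linearly near each. The integral is thus $O(n^{-2})$.
\end{proof}

Without the cutoff $\epsilon_n$, a periodic orbit can imitate chaos. Consider uniform motion on a long stadium curve of length one. Away from the ends, two points on opposite straight sides with a small offset $w$ have a closed lune of mass $4|w|$. The expected number of free crossing edges is then of order $n^2\int_0^{1/4}(1-4w)^{n-2}dw$, which is of order $n$. The $n$ consecutive pairs are also free with probability tending to one. By Lemma \ref{lune}(ii), $\E NS_n$ grows at least linearly, while $L_n\le1$.

\subsection{Branching creates noise:}

At small scales an invariant measure looks like a bundle of parallel strands. Two strands are joined by crossing edges, like the sides of a ladder, and two such rungs enclose a loop. The difficulty is that arbitrarily many other points may lie nearby and fill the lunes. The next lemma gives a bound that is uniform over all surroundings.

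Let $m$ be a nonzero Radon measure on $\R\times\R^{d-1}$ that is invariant under translations of the first factor. For $z\in\R^{d-1}$, let $r_m(z)$ be the least radius of a closed ball about $(0,z)$ with mass at least one. This function is positive and $1$-Lipschitz. Given $\theta>0$, we call $(z,z')$ a \emph{fork} of size $a=|z-z'|>0$ if $r_m(z),r_m(z')\le\theta a$.

\begin{lemma}\label{ladder}
There are $\theta\in(0,1/100)$, $c_0>0$ and $R_0\ge8$, depending only on $d$, with the following property. If $(0,z')$ is a fork of size $a_0$, then a Poisson sample of intensity $m$ satisfies
\[
\E\min\Big\{1,\ \frac1{a_0}\sum_e|e|\Big\}\ge c_0,
\]
where the sum is over the edges certified within $B(0,R_0a_0)$ and $|e|$ denotes length.
\end{lemma}

\begin{proof}
Rescale so that $a_0=1$. Spheres are $m$-null by translation invariance, so all sample distances are almost surely distinct.

\emph{Step 1: an isolated strand.} Let the current fork be $(z,z')$, of size $a$. If some fork of size at most $a/2$ has its first point within $a$ of $z$, replace the current fork by it. The first points stay in $\bar B(0,2)$, where $r_m$ is bounded below, so the process stops. Until Step 4 we measure lengths in units of the final size $a\le1$.

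Call a point \emph{dense} if $r_m\le\theta/100$ there. If there is a dense point within $1/4$ of $z$, let $z_0$ be one. Otherwise let $z_0=z$. In both cases no dense point $w$ satisfies $1/100\le|w-z_0|\le1/4$. In the first case this holds because $(z_0,w)$ would be a fork of size at most $1/4$.

A \emph{rail} is a cylinder $\R\times\bar B(w,\theta)$ with $r_m(w)\le\theta$. Its mass per unit length is at least $1/(2\theta)$. Let $S=\R\times B(z_0,1/100)$, which contains the rail about $z_0$. Let $S'$ be the union of the rails with $1/4<|w-z_0|\le3$. It contains the rail about $z'$, since $3/4\le|z'-z_0|\le5/4$. We have $\dist(S,S')>1/5$, and $r_m>\theta/100$ on the remainder
\[
Y=(\R\times\bar B(z_0,3))\setminus(S\cup S').
\]

\emph{Step 2: three events.} Divide $\bar B(z_0,4)$ into $k=k(d)$ cells of diameter at most $1/100$. For each cell that meets the cross-section of $S'$, mark one rail of $S'$ whose cross-section meets it. Also mark the rails about $z_0$ and $z'$. A \emph{block} is a range of the first coordinate of length $H=24(k+1)$, divided into $k+1$ \emph{slabs} of length $24$.

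Let $E_1$ be the event that $Y$ has no sample point in the block. The covering argument of Lemma \ref{res}(c) bounds the mass of this region in terms of $d$ and $\theta$. Hence $\Pr(E_1)\ge c(d,\theta)>0$.

Divide the block into intervals of length $1/20$, and let $E_2$ be the event that every marked rail has a sample point in every interval. It fails with probability at most $20H(k+2)e^{-1/(40\theta)}$.

In the slab $[0,24]$, consider pairs of sample points $u\in S$ and $v\in S'$ such that the first coordinate of $u$ is in $[4i-2,4i+2)$. For $1\le i\le5$, let $D_i$ be the minimum of $2$ and all these distances $|u-v|$. The variables $D_1,D_3,D_5$ depend on the ranges $[0,8]$, $[8,16]$ and $[16,24]$, so they are independent and identically distributed. Thus $D_3\le\min(D_1,D_5)$ with probability at least $1/3$. Let $E_3$ be the event that this happens in every slab of the block. Then $\Pr(E_3)\ge3^{-k-1}$.

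Fix $\theta$ so small that $E_2$ fails with probability at most $3^{-k-1}/2$. The event $E_1$ is independent of $E_2\cap E_3$. Hence all three occur with probability at least $c$.

\emph{Step 3: a certified edge.} Suppose that they occur. In each slab, the rails about $z_0$ and $z'$ give $\min_iD_i<2$. By $E_3$, the minimum is attained by a pair $(u,v)$ with $i\in\{2,3,4\}$. Another sample point $w$ in its closed lune would lie within $2$ of $u$. It would then have first coordinate in $(4,20)$ and, by $E_1$, lie in $S\cup S'$. But then $(w,v)$ or $(u,w)$ would be a closer pair. So $uv$ is free.

We obtain $k+1$ free edges, and two of them have their ends in $S'$ over the same cell. By $E_2$, these two ends are joined along the marked rail of that cell by steps shorter than $1/5$. The two ends in $S$ are joined in the same way along the rail about $z_0$. Both edges are longer than $1/5$, so the longer of the two is certified. Its lune and chain lie in the block, within distance $4$ of the axis through $z_0$.

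\emph{Step 4: summation.} Return to the original units and take $\lceil1/a\rceil$ consecutive blocks starting at $0$. All the lunes and chains just found lie in $B(0,R_0)$, where $R_0=2H+8$. If $Z$ blocks succeed, then $\sum|e|\ge Za/5$. Finally, $Za/5\le1$ and $\E(Za/5)\ge c/5$.
\end{proof}

We return to the flow and put $A=8/\theta$. A point $x\in K$ with $f(x)\neq0$ is a \emph{branch point} if some $y\in\R^d$ satisfies
\begin{equation}\label{branch}
r(y)\le2r(x),\qquad |y-x|\le5Ar(x),\qquad \dist(y,\,x+\R f(x))\ge Ar(x)/4 .
\end{equation}
In words, the landmarks resolve a second strand beside the one through $x$. Let $\mathcal B_n$ be the set of branch points, and let $p=\liminf_n\mu(\mathcal B_n)$.

\begin{proposition}\label{noise}
If $p>0$, there is $\kappa>0$ such that, for all large $n$, $L_n\ge cpn$ with probability at least $1-e^{-\kappa n}$.
\end{proposition}

\begin{proof}
Put $R=5AR_0$. Let $\Gamma_n$ consist of the branch points $x$ such that $|f(x)|\ge v_0$, $r(x)\le\epsilon_n/(2R)$, and $r\ge r(x)/M$ on $B(x,2Rr(x))$. By Lemma \ref{res}(c) and $n\epsilon_n^d\to\infty$, the second condition removes mass $o(1)$. By Lemma \ref{heavy}, we can fix $v_0$ and $M$ so that $\mu(\Gamma_n)\ge p/2$ for large $n$. Define
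\[
W(x)=\min\Big\{1,\ \frac1{r(x)}\sum_e|e|\Big\},\qquad \Phi=n\int_{\Gamma_n}W\,d\mu,
\]
where the sum is over the edges certified within $B(x,Rr(x))$.

We claim that $\E W(x)\ge c_0/2$ on $\Gamma_n$ for all large $n$. Otherwise, take a sequence of counterexamples $x_n$. Translate $x_n$ to the origin, rotate $f(x_n)$ onto the first axis, and divide lengths by $r(x_n)$. By Lemma \ref{res}(c), the images of $n\mu$ have bounded mass on $B(0,2R)$. Along a subsequence they converge vaguely there to a measure $m$, and the rescaled points $y$ of \eqref{branch} converge to a point $y_\infty$.

By invariance and Lemma \ref{res}(d), the restriction of $m$ to the cylinder $(-R,R)\times B(0,R)$ is the product of Lebesgue measure and a finite measure. Extend this product along the whole first axis. The balls $\bar B(0,1)$ and $\bar B(y_\infty,2)$ have mass at least one, so there is a fork at the origin of size $a_0\in[A/4,5A]$. The rescaled landmarks in $B(0,R)$ converge in law to a Poisson sample of intensity $m$. Being certified within an open ball is preserved by small perturbations of the points, so $W$ is lower semicontinuous. As $a_0\ge1$, Lemma \ref{ladder} gives $\liminf\E W(x_n)\ge c_0$, a contradiction. This proves the claim, and hence $\E\Phi\ge c_0pn/4$.

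An edge $e=uv$ counted at $x\in\Gamma_n$ satisfies $|e|\le\epsilon_n$, $|x-u|\le Rr(x)$ and $r(x)\ge|e|/(2R)$. By Lemma \ref{res}(c), its total contribution to $\Phi$ is at most $C$. Lemma \ref{lune}(ii) now gives $\Phi\le CL_n$. This constant does not depend on $M$.

Finally, adding or removing a landmark $y$ changes $W(x)$ only if $|x-y|<Rr(x)$. For $x\in\Gamma_n$, this forces $r(y)/(R+1)\le r(x)\le Mr(y)$. By Lemma \ref{res}(c), such points $x$ have mass at most $CM^d/n$. Moving one landmark therefore changes $\Phi$ by at most $CM^d$. McDiarmid's inequality \cite{mcd} gives $\Pr(\Phi<c_0pn/8)\le\exp(-cp^2M^{-2d}n)$.
\end{proof}

\subsection{Entropy requires branching:}

We follow an orbit with a second point, the tracker, which moves by a fixed rule and must be corrected only at branch points or near equilibria. Counting the possible corrections bounds the entropy, in the spirit of Ruelle's inequality \cite{ruelle}. We use Katok's formula \cite{katok}. It states that the entropy of an ergodic measure of a homeomorphism of a compact metric space is $\lim_{\epsilon\to0}\liminf_{k}k^{-1}\log N(k,\epsilon)$. Here $N(k,\epsilon)$ is the least number of Bowen balls of order $k$ and radius $\epsilon$ that cover a set of measure at least $1/2$.

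Let $\psi(q)=q\log(e/q)$, with $\psi(0)=0$. This function is increasing and concave on $[0,1]$.

\begin{proposition}\label{entropy}
$h\le C\Lambda\,\psi(p)$.
\end{proposition}

\begin{proof}
Fix $v_0>0$ and let $\mathcal D_n=\mathcal B_n\cup\{|f|<2v_0\}$. These sets and the function $r$ are always defined from $\mu$. We shall show that every ergodic invariant measure $\mu'$ on $K$ satisfies
\begin{equation}\label{erg}
h(\mu')\le C\Lambda\liminf_n\psi(\mu'(\mathcal D_n)).
\end{equation}
The entropy of $\mu$ is the average of the entropies of its ergodic components. Fatou's lemma and Jensen's inequality then give \eqref{erg} for $\mu$, and letting $v_0\to0$ proves the proposition.

The map $\phi_\tau$ is ergodic for $\mu'$ for all but countably many $\tau$ \cite{ps}. Choose such a $\tau$ with $1/200\le\Lambda\tau\le1/100$. The entropy of $\phi_\tau$ is $\tau h(\mu')$.

\emph{Step 1: the tracker.} Call $(x,y)\in K\times\R^d$ \emph{locked} if $r(y)\le2r(x)$ and $|y-x|\le Ar(x)$. For each $y$, fix a minimizer $g(y)$ of $r$ on $\bar B(y,Ar(y))$. Given a locked pair, put $x'=\phi_\tau x$, $y'=\phi_\tau y$ and $y''=g(y')$. Then $r(y')\le2.1\,r(x')$ and $|y'-x'|\le1.05\,Ar(x')$. If $r(y')>1.5\,r(x')$, then $x'$ competes in the minimization, so $r(y'')\le r(x')$. In either case,
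\begin{equation}\label{track}
r(y'')\le1.5\,r(x'),\qquad|y''-x'|\le4Ar(x').
\end{equation}
The next pair is defined in one of two ways.

\emph{Regular step.} Suppose that $|f(x')|\ge v_0$ and $\dist(y'',x'+\R f(x'))\le Ar(x')/2$. Let $x'+\sigma f(x')$ be the point of this line nearest to $y''$, and take the pair $(\phi_\sigma x',y'')$. For large $n$ it is locked, by \eqref{track} and Lemma \ref{res}(b,d). Also $|\sigma|\le\sigma_n:=4A\max_Kr/v_0$, which tends to zero.

\emph{Reset.} Otherwise let $i=\lfloor\log_2r(x')\rfloor$, and let $y^*$ be a point of the grid $(2^i/d)\mathbb Z^d$ nearest to $x'$. Take the pair $(x',y^*)$, which is locked because $|y^*-x'|\le r(x')$. Given $y'$ and $i$, there are at most $C$ possible values of $y^*$.

Start from $x\in K$, and choose $y_0$ by the same grid rule. We obtain locked pairs $(\phi_{t_k}x,y_k)$, where $t_0=0$ and $|t_{k+1}-t_k-\tau|\le\sigma_n<\tau/2$.

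\emph{Step 2: the number of resets.} At a reset, $\phi_tx'\in\mathcal D_n$ for all $0\le t\le\tau/2$. If $|f(x')|<v_0$, this follows from $|f(\phi_tx')|\le e^{\Lambda t}|f(x')|$. Otherwise we verify \eqref{branch} with $y=\phi_ty''$. By Gronwall's inequality, the chord $\phi_ty''-\phi_tx'$ changes by at most $0.006|y''-x'|$, and the unit vector along $f(\phi_tx')$ changes by at most $0.012$. The distance from the line thus stays above $0.42\,Ar(x')$. The two values of $r$ change by factors of at most $1.006$, so \eqref{branch} follows from \eqref{track}.

Consider $J$ steps. The intervals $[t_k,t_k+\tau/2]$ are disjoint and lie in $[0,2J\tau]$. By invariance and Markov's inequality, there is a set of starting points of $\mu'$-measure at least $1/2$ whose orbits spend time at most $4J\tau\mu'(\mathcal D_n)$ in $\mathcal D_n$ during $[0,2J\tau]$. These points have at most $qJ$ resets, where $q=\min\{1,8\mu'(\mathcal D_n)\}$.

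\emph{Step 3: counting.} The initial values of $y_0$ and $i$ have $C_n$ possibilities, where $C_n$ does not depend on $J$. Suppose that there are $j$ resets, separated by $l_1,\dots,l_j$ steps. By Lemma \ref{res}(b), the index $i$ changes by at most $l_k$ across the $k$th gap, so it has at most $3l_k$ possible values. Moreover $\prod l_k\le(J/j)^j$. Regular steps of the tracker involve no choice. The number of sequences $(y_0,\dots,y_J)$ is therefore at most
\[
C_n\sum_{j\le qJ}\binom Jj\Big(\frac{CJ}{j}\Big)^j\le C_n(J+1)\Big(\frac Cq\Big)^{2qJ},
\]
where a power with exponent zero is read as one.

It remains to record the time shifts. Put $\eta=\sigma_n^{1/2}$, and record $\lfloor(t_k-k\tau)/\eta\rfloor$ whenever $k$ is a multiple of $\lfloor1/\eta\rfloor$. Successive values differ by at most one, so there are at most $3^{2\eta J}$ records. If $x$ and $\tilde x$ have the same record and the same tracker sequence, their times $t_k$ differ by at most $3\eta$. Hence
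\[
|\phi_{t_k}x-\phi_{t_k}\tilde x|\le2A\max_Kr+3\eta\max_K|f|\qquad(k\le J).
\]
Every time in $[0,J\tau/2]$ is within $2\tau$ of some $t_k$. So $\tilde x$ lies in a Bowen ball of $\phi_\tau$ about $x$ of order $\lfloor J/2\rfloor$, whose radius is independent of $J$ and tends to zero as $n\to\infty$. Katok's formula gives
\[
\tau h(\mu')\le\liminf_n\,[\,4q\log(C/q)+4\eta\log3\,].
\]
Since $\eta\to0$, $1/\tau\le200\Lambda$ and $\psi(q)\le8\psi(\mu'(\mathcal D_n))$, this is \eqref{erg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $w=h/(C\Lambda)$. By Proposition \ref{entropy}, $w\le\psi(p)\le2\sqrt p$. Hence $\log(e/p)\le\log(4e/w^2)$, and so $p\ge w/\log(4e/w^2)$. Now apply Proposition \ref{noise}.
\end{proof}

At most the logarithm can be removed from \eqref{ineq}. Take a flow with a measure $\mu_1$ of positive entropy and a periodic orbit measure $\mu_0$ with disjoint supports, and let $\mu=(1-q)\mu_0+q\mu_1$. Then $h=q\,h(\mu_1)$, while $\Lambda$ does not depend on $q\in(0,1)$. Any $k$ points of $\R^d$ have at most $Ck$ bars \cite[Theorem 11]{schw1}. Together with Theorem \ref{per}(a), this gives $\limsup L_n/n\le Cq$ almost surely.

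\subsection{Sheeted measures:}

\begin{proof}[Proof of Theorem \ref{srb}(a)]
By Proposition \ref{noise} and the Borel--Cantelli lemma, it suffices to show that $p\ge1/(150A)$. Let $\zeta$ be one of the arcs. Parametrize it so that the component $\mathbf e(s)$ of $\zeta'(s)$ normal to $f$ has length one, and put $\rho(s)=r(\zeta(s))$. If $|s'-s|\le A\rho(s)$, then by Lemma \ref{res}(b,d) we can move $\zeta(s')$ along the flow to a point $y$ with
\begin{equation}\label{slide}
y=\zeta(s)+(s'-s)\mathbf e(s)+o(\rho(s)),\qquad r(y)=(1+o(1))\rho(s').
\end{equation}

Call $s_*$ a \emph{peak} if $\rho\le1.5\rho(s_*)$ at all parameters within $2A\rho(s_*)$ of $s_*$. Suppose that $s_*$ is a peak away from the ends of the arc and $|s-s_*|\le\rho(s_*)/10$. By \eqref{slide} and Lemma \ref{res}(a), $0.8\le\rho(s)/\rho(s_*)\le1.2$ for large $n$. Taking $s'=s+A\rho(s)$ in \eqref{slide} then shows that $\zeta(s)$ is a branch point.

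Let $I$ be a compact interval in the interior of the parameter range. Starting from any point of $I$, move to a parameter that violates the peak condition for as long as one exists. Each move multiplies $\rho$ by more than $1.5$. We therefore reach a peak $s_*$ after a total distance of at most $4A\rho(s_*)=o(1)$. The open intervals of half-length $5A\rho(s_*)$ about these peaks cover $I$, and Vitali's lemma gives a disjoint subfamily of total length at least $|I|/3$. Their central parts show that the branch parameters in $I$ have length at least $|I|/(150A)-o(1)$. Approximate the density on the arc in $L^1$ by step functions, and apply Fatou's lemma to the mixture.
\end{proof}

The next lemma is the law of large numbers for relative neighborhood graphs of Devroye \cite{devroye} (see also \cite{py}), expressed in terms of bars.

\begin{lemma}\label{plane}
For independent planar points with a compactly supported density, $T_n/n$ and $L_n/n$ converge to $\nu$ almost surely.
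\end{lemma}

\begin{proof}
Distances are almost surely distinct. Divide the plane around a point $u$ into six sectors of $60^\circ$. Only the nearest point in each sector can be joined to $u$ in $G$, so degrees are at most six. Let $\xi(u)$ count the edges from $u$ to its $k$ nearest neighbors. Let $\chi(u)$ indicate that some sector contains none of these neighbors. Then $\xi\le\deg\le\xi+6\chi$, and both $\xi$ and $\chi$ are determined by the $k$ neighbors.

By Lebesgue's differentiation theorem, the means of $\xi$ and $\chi$ converge to their values for a homogeneous Poisson sample. A point is among the $k$ nearest neighbors of at most $6k$ others, so McDiarmid's inequality makes the sample averages converge almost surely. Letting $k\to\infty$, we find that the average degree tends to the Poisson value $\int_{\R^2}e^{-a|y|^2}dy=\pi/a$. Here $a=2\pi/3-\sqrt3/2$ is the area of the unit lune. Lemma \ref{lune}(iii) gives $T_n/n\to\pi/(2a)-1=\nu$.

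Only $O(k\epsilon_n^{-2})=o(n)$ points have their $k$th neighbor farther away than $\epsilon_n$. Any other end of an edge longer than $\epsilon_n$ has $\chi=1$. Letting $k\to\infty$ shows that there are $o(n)$ such edges, and Lemma \ref{lune}(ii) gives the limit of $L_n/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{srb}(b)]
Let $\mu$ be sheeted. Since $\mu=\int_0^1(\phi_t)_*\mu\,dt$, it is a mixture of images of planar densities under maps $\Psi(t,s)=\phi_t\zeta(s)$. These maps are locally bi-Lipschitz, because $\zeta'$ and $f$ are independent. They therefore have rank two almost everywhere. By Fubini's theorem, for almost every $P$ and almost every component of the mixture, $P\Psi$ has nonzero Jacobian almost everywhere. The area formula shows that $P_*\mu$ has a density, and Lemma \ref{plane} applies.

Now let $\zeta$ be a periodic orbit. Call a time $s$ \emph{simple} if $P\zeta'(s)\ne0$ and $P\zeta(t)\ne P\zeta(s)$ for all $t\ne s$. For fixed $s$, the pairs $(t,P)$ that violate the second condition form a $C^1$ manifold of dimension $2d-1$. Its projection to the space of maps is null. By Fubini's theorem, for almost every $P$, almost every time is simple. Then $P_*\mu$ has no atoms, so only countably many circles carry mass. Consequently distances are almost surely distinct, and degrees are at most six.

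Take a compact set of simple times with probability at least $1-\eta$. As in Theorem \ref{per}(a), a sufficiently short edge of $G$ with an end in this set joins consecutive landmarks. Lemma \ref{lune}(i) gives $\limsup L_n/n\le6\eta$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Duffing Oscillator:}

In the customary notation, the equation is
\[
\ddot y+\delta\dot y+\alpha y+\beta y^3=\gamma\cos\omega t,\qquad\gamma\omega\neq0.
\]
Antosh et al.\ take their landmarks in the $(y,\dot y)$ plane and discard the forcing phase. This particular projection is never exceptional for a chaotic SRB measure. The phase is constant along a strong unstable arc. If $s$ parametrizes the arc, then $u=\partial y/\partial s$ is a nonzero solution of $\ddot u+\delta\dot u+(\alpha+3\beta y^2)u=0$. The Jacobian of $(t,s)\mapsto(y,\dot y)$ is $\Delta=\dot y\dot u-\ddot yu$, and differentiation gives
\[
\dot\Delta+\delta\Delta=\gamma\omega\,u\sin\omega t .
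\]
Thus $\Delta$ is analytic in $t$ and not identically zero, so its zeros are isolated. The planar marginal therefore has a density. By Lemma \ref{plane}, the original noise score satisfies $NS_n/n\to0.2787\ldots$ for every compactly supported chaotic SRB measure of the oscillator, whatever the parameters. For a periodic response whose planar curve satisfies Theorem \ref{per}(b), its expectation stays bounded.

\subsection{Lorenz system:}

Consider $\dot x=\sigma(y-x)$, $\dot y=x(\rho-z)-y$, $\dot z=xy-\beta z$. At $\sigma=10$, $\beta=8/3$ and $\rho=28$, the attractor carries an SRB measure with a positive exponent \cite{tucker,appv}. Theorem \ref{srb} therefore applies unconditionally. The noise score grows at least linearly in $\R^3$, and with slope $\nu$ in almost every planar projection. Antosh et al.\ study $99.56\le\rho\le102$. There, Theorem \ref{per}(a) applies to every periodic orbit and Theorem \ref{main} to every measure of positive entropy in our model. We do not determine which regime occurs at a given $\rho$.

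\subsection{Jerk circuit:}

The circuit of Ref.~\cite{antosh} is linear apart from the term $-\min(y,1)$. Its vector field is Lipschitz but not differentiable, so the standard smooth ergodic theory does not apply directly. Theorems \ref{per}(a) and \ref{main} need only the Lipschitz condition. For large $n$, they give $L_n\le1$ on each periodic orbit, and the bound \eqref{ineq} whenever the entropy is positive.

\section{Conclusion and Discussion:}

We have shown that positive entropy forces a number of short bars proportional to the number of landmarks. The proof passes through branch points. Entropy requires them at every resolution, and they create bars at a rate bounded below in terms of the dimension alone. The rule that rejects periodicity when $L_n\ge2$ needs no training. For large $n$, it never errs on a periodic orbit, and it errs with exponentially small probability when $h>0$. Table \ref{tab} collects the results.

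\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
\textbf{Regime} & \textbf{Full phase space} & \textbf{Typical planar projection}\\ \hline
Periodic & $L_n\le1$ & $L_n/n\to0$\\ \hline
Entropy $h>0$ & $L_n/n\ge c_d(h/\Lambda)/\log(2+\Lambda/h)$ & not treated\\ \hline
Chaotic SRB & $\liminf L_n/n\ge c_d'$ & $L_n/n\to0.2787\ldots$\\ \hline
\end{tabular}
\caption{Almost sure behavior of the local noise score for large $n$.}
\label{tab}
\end{table}

The results have two limitations. First, they are asymptotic and assume exact measurements. The constants $c_d$ and $c_d'$ from our proofs are very small, and the required $n$ depends on the system, so nothing is certified at $n=600$. Second, a large score excludes periodicity but does not prove chaos, since the invariant measure of a smooth quasiperiodic torus is sheeted. No statistic of unordered landmarks can avoid this in general. Volume on the three-torus is preserved both by irrational linear flows and by a smooth Bernoulli flow \cite{hpt}, and their landmarks have the same law. It remains open whether the logarithm in \eqref{ineq} is necessary.

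\end{document}
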